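\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eqd}{\overset{d}{=}}

\begin{document}
\title[Functional KMT without quantile inequalities]{A short proof of the functional Hungarian coupling for sums of independent random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Grama and Nussbaum which couples weighted sums of independent random variables with their Gaussian counterparts, with an error of order $\log^2 n$ for each weight function in a H\"older ball of exponent $1/2$. Every summand is embedded in its own Brownian motion, and the resulting stochastic integral is rewritten in a weighted Haar basis. No quantile inequalities, local limit theorems or smoothing are used. The assumptions on the variances become unnecessary, and for bounded summands the error is of order $\log n$.
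\end{abstract}

\maketitle

\section{Introduction}

Consider independent centered random variables $X_1,\dots,X_n$ and independent centered normal variables $N_1,\dots,N_n$ with the same variances, and put $t_i=i/n$. We look for a single version $\widetilde X$ of the vector $X=(X_1,\dots,X_n)$ for which
\[
S_n(f)=\sum_{i=1}^n f(t_i)(\widetilde X_i-N_i)
\]
is small, with high probability, for each $f$ in a given class.

For indicators of intervals this is the problem solved by Koml\'os, Major and Tusn\'ady \cite{KMT} in the i.i.d.\ case, and by Sakhanenko \cite{Sakh} for non-identical distributions. Koltchinskii \cite{Kol} and Rio \cite{Rio} used Haar expansions to treat larger classes of functions in the case of the empirical process. For partial sums, Grama and Nussbaum \cite{GN} proved that $S_n(f)$ can be given exponential tails on the scale $\log^2n$, uniformly over a H\"older ball of exponent $1/2$. Their motivation was the asymptotic equivalence of regression experiments. The purpose of this paper is to prove their theorem by a much shorter route. We comment on it under three headings.

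\textbf{A) Earlier proofs.} The argument in \cite{GN}, the only proof of this theorem known to us, rests on two quantile inequalities quoted from \cite{Sakh}, one of them conditional. Both require smooth distributions. For this reason the dyadic scheme of \cite{KMT} is run about $\log n$ times, on sequences in which every second term is normal, with blocks chosen to balance the variances. The dependence between the resulting errors then has to be controlled. Other approaches to the classical theorem are due to Chatterjee \cite{Chat}, Bhattacharjee and Goldstein \cite{BG} and Krishnapur \cite{Kri}. For partial sums they concern indicators and i.i.d.\ summands with special discrete laws.

\textbf{B) The method.} We embed each $X_i$ in its own Brownian motion, stopped at a time $T_i$, and run all $n$ motions simultaneously. Then $X$ is a stochastic integral whose covariance at time $s$ is $\diag a(s)$, where $a_i(s)=\mathbf 1(s\le T_i)$. Replacing $a(s)$ by its mean $b(s)$ produces a Gaussian vector with the law of $N=(N_1,\dots,N_n)$. To couple the two integrals one has to choose square roots of $\diag a(s)$ and $\diag b(s)$. The diagonal roots are far apart. We take instead the matrix which computes Haar coefficients with respect to the weights $a$, or $b$. Each coefficient is a Lipschitz function of the square roots of at most four sums of independent variables with values in $[0,1]$. Such a square root has fluctuations of order one, however many terms the sum has. After this observation Jensen's inequality does the rest, and no independence between blocks or between times is needed.

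\textbf{C) Sources of the ideas.} The closest work in method is that of Eldan, Mikulincer and Zhai \cite{EMZ}. They run martingale embeddings in parallel, replace the random covariance by its mean, and cut time at a logarithmic horizon, in order to approximate one sum of i.i.d.\ vectors. We take this scheme from them. What is added here is the Haar square root and its stability (Proposition \ref{P:stab}), which make one coupling work for all weight functions. The pairing of H\"older continuity with Haar expansions comes from \cite{Kol,Rio,GN}. Weighted Haar bases are those of Girardi and Sweldens \cite{GS}, and Lemma \ref{L:sqrt} is a version of a binomial inequality of Okamoto \cite{Oka}. Apart from textbook facts on martingales, It\^o integrals and conditional distributions, the only result we quote is Skorokhod's embedding of a single random variable.

\section{Notation and main results}\label{S:results}

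Throughout, $n\ge2$, and $X_1,\dots,X_n$ are independent r.v.'s with zero means and finite variances. On an arbitrary probability space $(\Omega,\mathcal F,P)$ we are given independent normal r.v.'s $N_1,\dots,N_n$ with $EN_i=0$ and $EN_i^2=EX_i^2$. The letter $c$ stands for positive universal constants. The class $\mathcal H(1/2,L)$ consists of the functions $f:[0,1]\to\mathbb R$ with $|f(x)-f(y)|\le L|x-y|^{1/2}$ and $\|f\|_\infty\le L/2$.

The following is the main theorem of \cite{GN}.

\begin{theorem}\label{T:GN}
Suppose that, for some $\lambda_n>0$,
\begin{equation}\label{sakh}
\lambda_nE|X_i|^3\exp\{\lambda_n|X_i|\}\le EX_i^2,\qquad i=1,\dots,n.
\end{equation}
Then there are independent r.v.'s $\widetilde X_i\eqd X_i$ on $(\Omega,\mathcal F,P)$, which are functions of $N_1,\dots,N_n$, such that
\[
\sup_{f\in\mathcal H(1/2,L)}P\Big(|S_n(f)|>x\frac{\log^2n}{\lambda_n}\Big)\le2\exp\{-cx/L\},\qquad x\ge0 .
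\]
\end{theorem}

\begin{remark}
In \cite{GN} it is also assumed that $\lambda_n$ is bounded and that the variances lie between two positive constants. We need neither assumption.
\end{remark}

We shall prove a statement about arbitrary weights, for which we use two norms. The first is the Orlicz norm
\[
\|\xi\|_\psi=\inf\{r>0:E\exp\{|\xi|/r\}\le2\}.
\]
By the inequalities of Markov and Jensen, for $x\ge0$ and $A\ge2$,
\begin{gather}
P(|\xi|>x\|\xi\|_\psi)\le2e^{-x},\label{markov}\\
E\exp\{|\xi|/r\}\le A\quad\Longrightarrow\quad\|\xi\|_\psi\le r\log_2A.\label{jensen}
\end{gather}
For the second, start with the block $J=\{1,\dots,n\}$. Cut each block $I$ with $\#I\ge2$ into the block $I'$ of its first $\lceil\#I/2\rceil$ elements and the block $I''$ of the others, until only singletons remain. Let $\mathcal D$ be the family of the $n-1$ blocks which were cut. For $v\in\mathbb R^n$ put
\[
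\omega_I(v)=\max_{i\in I}v_i-\min_{i\in I}v_i,\qquad
[v]^2=\|v\|_\infty^2+\sum_{I\in\mathcal D}\omega_I(v)^2 .
\]
We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean scalar product and norm.

\begin{theorem}\label{T:gen}
Suppose that $\|X_i\|_\psi\le K$ for all $i$. Then there is a random vector $\widetilde X\eqd X$, which is a function of $N$, such that
\[
\|\langle v,\widetilde X-N\rangle\|_\psi\le cK(\log n)^{3/2}\,[v]\qquad\text{for all }v\in\mathbb R^n.
\]
If in addition $|X_i|\le K$ for all $i$, the exponent $3/2$ can be replaced by $1/2$.
\end{theorem}

Both theorems are proved in Section \ref{S:proof}.

\begin{remark}
For $v_i=f(t_i)$ with $f\in\mathcal H(1/2,L)$ we have $[v]\le cL\sqrt{\log n}$ (Proposition \ref{P:hold}). Hence $\|S_n(f)\|_\psi\le cKL\log^2n$, and $\|S_n(f)\|_\psi\le cKL\log n$ for bounded summands. We do not claim that these powers are optimal.
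\end{remark}

\begin{remark}
If $E\xi=0$, $\|\xi\|_\psi\le1$ and $|\theta|\le1$, the exponential series gives $Ee^{\theta\xi}\le1+\theta^2E(e^{|\xi|}-1)\le e^{\theta^2}$. So the preceding remark also yields the other three theorems of \cite[Section 2]{GN}, which are stated with moment generating functions or under Cram\'er's condition.
\end{remark}

\section{Elementary properties of weighted Haar expansions}

This section is deterministic. We use the convention $0/0=0$. Given weights $a\in[0,\infty)^n$, a vector $v\in\mathbb R^n$ and a block $I$, let
\[
a(I)=\sum_{i\in I}a_i,\qquad m_I=\frac1{a(I)}\sum_{i\in I}a_iv_i .
\]
The Haar coefficients of $v$ with respect to $a$ are
\[
q_0(a,v)=\sqrt{a(J)}\;m_J,\qquad
q_I(a,v)=\sqrt{\frac{a(I')a(I'')}{a(I)}}\;(m_{I'}-m_{I''}),\quad I\in\mathcal D.
\]
These are $n$ linear forms in $v$. Listed in a fixed order, they make up a vector $Q(a)v$, where the $n\times n$ matrix $Q(a)$ is a Borel function of $a$.

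\begin{proposition}\label{P:pars}
We have $Q(a)^\top Q(a)=\diag a$. If $a\in\{0,1\}^n$, then $Q(a)=U(a)\diag a$ for some orthogonal matrix $U(a)$.
\end{proposition}

\begin{proof}
From $a(I)m_I=a(I')m_{I'}+a(I'')m_{I''}$ we get
\[
q_I^2=a(I')m_{I'}^2+a(I'')m_{I''}^2-a(I)m_I^2 .
\]
The sum over $I\in\mathcal D$ telescopes to $\sum_ia_iv_i^2-q_0^2$. Thus $|Q(a)v|^2=\sum_ia_iv_i^2$ for all $v$, which is the first claim. If $a\in\{0,1\}^n$, it says that the columns of $Q(a)$ with $a_i=1$ are orthonormal and the others vanish. Replace the zero columns so as to complete an orthonormal basis.
\end{proof}

The next proposition compares two systems of weights $a,b$. For $g\in[0,1]^n$ put
\[
\delta_g(a,b)=\big|\sqrt{\langle a,g\rangle}-\sqrt{\langle b,g\rangle}\big| .
\]

\begin{proposition}\label{P:stab}
For each $v\ne0$ there is a finitely supported probability measure $\nu$ on $[0,1]^n$ such that, for all $a,b\in[0,\infty)^n$,
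\[
|Q(a)v-Q(b)v|^2\le144\,[v]^2\int\delta_g(a,b)^2\,\nu(dg).
\]
\end{proposition}

\begin{proof}
Fix $I\in\mathcal D$, and choose $g\in[0,1]^n$ such that $v=\min_Iv+\omega_I(v)g$ on $I$. Let $g_1,g_2,g_3,g_4$ be the vectors $g\mathbf 1_{I'},\mathbf 1_{I'},g\mathbf 1_{I''},\mathbf 1_{I''}$, and let $z_j=\sqrt{\langle a,g_j\rangle}$. Since $q_I$ vanishes on vectors which are constant on $I$,
\[
q_I(a,v)=\omega_I(v)\,\Phi(z),\qquad
\Phi(z)=\frac{z_2z_4}{\sqrt{z_2^2+z_4^2}}\cdot\Big(\frac{z_1^2}{z_2^2}-\frac{z_3^2}{z_4^2}\Big).
\]
The point $z$ lies in the convex cone $\{0\le z_1\le z_2,\ 0\le z_3\le z_4\}$. In the interior of this cone, the first factor of $\Phi$ is at most $\min(z_2,z_4)$ and its partial derivatives lie in $[0,1]$. The second factor is bounded in modulus by $1$, and its partial derivatives by $2/\min(z_2,z_4)$. Hence $|\partial\Phi/\partial z_j|\le3$ for each $j$. Moreover $\Phi$ is continuous on the closed cone, because $|\Phi|\le\min(z_2,z_4)$. It follows that
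\begin{equation}\label{qI}
|q_I(a,v)-q_I(b,v)|^2\le\Big(3\omega_I(v)\sum_{j=1}^4\delta_{g_j}(a,b)\Big)^2
\le144\,\omega_I(v)^2\cdot\frac14\sum_{j=1}^4\delta_{g_j}(a,b)^2 .
\end{equation}

For $q_0$, write $v=\|v\|_\infty(2g_1-g_2)$ with $g_1\in[0,1]^n$ and $g_2=\mathbf 1_J$. Then $q_0(a,v)=\|v\|_\infty(2z_1^2/z_2-z_2)$ with $0\le z_1\le z_2$. The bracket is continuous and its partial derivatives are bounded by $4$, so in the same way
\begin{equation}\label{q0}
|q_0(a,v)-q_0(b,v)|^2\le64\,\|v\|_\infty^2\cdot\frac12\sum_{j=1}^2\delta_{g_j}(a,b)^2 .
\end{equation}
None of the vectors $g_j$ depends on $a$ or $b$. Increase $64$ to $144$, and add \eqref{q0} to the sum of \eqref{qI} over $I\in\mathcal D$.
\end{proof}

\begin{proposition}\label{P:hold}
If $f\in\mathcal H(1/2,L)$ and $v_i=f(t_i)$, then $[v]^2\le L^2(\frac14+\lceil\log_2n\rceil)$.
\end{proposition}

\begin{proof}
There are at most $2^k$ blocks of generation $k$, where $J$ has generation $0$. Each has at most $\lceil n2^{-k}\rceil$ elements, so its points $t_i$ are within $2^{-k}$ of each other and $\omega_I(v)^2\le L^22^{-k}$. Every generation thus contributes at most $L^2$ to $[v]^2$, and only the generations $k<\log_2n$ meet $\mathcal D$.
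\end{proof}

\section{Background on the Skorokhod embedding}\label{S:sko}

Skorokhod's theorem \cite[Theorem 14.1]{Kal} states the following. If $E\xi=0$ and $E\xi^2<\infty$, then some filtered probability space carries a standard Brownian motion $B$ and a stopping time $T$ with
\[
B(T)\eqd\xi,\qquad ET=E\xi^2 .
\]
We need to know that little happens after the time
\begin{equation}\label{H}
H=16ku^2,\qquad\text{where } k=\lceil2\log_2n\rceil,\quad u=2\log n .
\end{equation}

\begin{lemma}\label{L:rem}
If $\|\xi\|_\psi\le1$, then $R=B(T)-B(T\wedge H)$ satisfies $Ee^{|R|/4}\le1+9/n$. If also $|\xi|\le1$, the same is true with $u=1$ in \eqref{H}.
\end{lemma}

\begin{proof}
As $ET<\infty$, the martingale $B(s\wedge T)$ is closed by $B(T)$. Let $B^*=\sup_{s\le T}|B(s)|$. Doob's $L^2$ inequality for the submartingale $\exp\{|B(s\wedge T)|/2\}$ gives $Ee^{B^*}\le4Ee^{|\xi|}\le8$. Therefore $P(B^*>u)\le8n^{-2}$. If $|\xi|\le1$, then $B^*\le1$ and this bound holds with $u=1$.

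Divide $[0,H]$ into $k$ intervals of length $16u^2$. If $T>H$ and $B^*\le u$, the increment of $B$ over each of them is at most $2u$ in modulus. These $k$ events are independent, and each has probability less than $1/2$. Hence $P(T>H)\le8n^{-2}+2^{-k}\le9n^{-2}$. Finally $|R|\le2B^*\mathbf 1(T>H)$, so
\[
Ee^{|R|/4}\le1+\big(Ee^{B^*}\,P(T>H)\big)^{1/2}\le1+9/n. \qedhere
\]
\end{proof}

\section{The construction}

\subsection{The main construction}

Take an embedding $(B_i,T_i)$ of each $X_i$, and form the product of the $n$ filtered spaces. The pairs $(B_i,T_i)$ are then independent, and $B=(B_1,\dots,B_n)$ is a Brownian motion in $\mathbb R^n$. Put
\[
a_i(s)=\mathbf 1(s\le T_i),\qquad b_i(s)=Ea_i(s),\qquad W(s)=\int_0^sU(a(r))\,dB(r).
\]
The process $U(a(s))$ is predictable and its values are orthogonal matrices. By L\'evy's characterization, $W$ is again a standard Brownian motion in $\mathbb R^n$. Define
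\begin{equation}\label{YG}
Y=\int_0^\infty Q(a(s))^\top dW(s),\qquad G=\int_0^\infty Q(b(s))^\top dW(s).
\end{equation}
Both integrals converge in $L^2$, by Proposition \ref{P:pars} and because $\sum_iET_i<\infty$.

\begin{proposition}\label{P:laws}
We have $Y\eqd X$ and $G\eqd N$.
\end{proposition}

\begin{proof}
By Proposition \ref{P:pars},
\begin{equation}\label{dY}
Q(a(s))^\top dW(s)=\diag a(s)\,dB(s),
\end{equation}
so $Y_i=B_i(T_i)$. The integrand of $G$ is deterministic. Thus $G$ is centered Gaussian, with covariance $\int_0^\infty\diag b(s)\,ds=\diag(ET_i)=\diag(EX_i^2)$.
\end{proof}

\subsection{Passage to the given probability space}

The space $(\Omega,\mathcal F,P)$ need not carry any randomness besides $N$. The fractional part of one coordinate supplies what is missing.

\begin{lemma}\label{L:transfer}
There is a Borel function $\widetilde X$ of $N$ such that $\widetilde X\eqd X$ and
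\[
\|\langle v,\widetilde X-N\rangle\|_\psi\le\|\langle v,Y-G\rangle\|_\psi+3\|v\|_\infty,\qquad v\in\mathbb R^n.
\]
\end{lemma}

\begin{proof}
If all variances vanish, take $\widetilde X=0$. Otherwise choose $j$ with $EN_j^2>0$, and let $\pi:\mathbb R^n\to\mathbb R^n$ replace the $j$th coordinate by its integer part. Let $F_l$ be the conditional distribution function of $N_j$ given $\lfloor N_j\rfloor=l$. It is continuous, so $V=F_{\lfloor N_j\rfloor}(N_j)$ is uniform on $[0,1]$ and independent of $\pi(N)$.

Any probability kernel on $\mathbb R^n$ can be written as $z\mapsto$ (law of $h(z,V)$) with $h$ Borel \cite[Lemma 3.22]{Kal}. Apply this to the conditional law of $Y$ given $\pi(G)=z$, and put $\widetilde X=h(\pi(N),V)$. Then $(\widetilde X,\pi(N))\eqd(Y,\pi(G))$. Replacing $N$ by $\pi(N)$, and afterwards $\pi(G)$ by $G$, changes the scalar product by at most $\|v\|_\infty$ each time. The cost in norm is at most $2\|v\|_\infty/\log2\le3\|v\|_\infty$.
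\end{proof}

\section{Proof of the main results}\label{S:proof}

\subsection{An exponential bound}

For $v\ne0$ and $H>0$ let
\[
M=\int_0^H\big\langle Q(a(s))v-Q(b(s))v,\,dW(s)\big\rangle .
\]

\begin{lemma}\label{L:M}
We have $\|M\|_\psi\le48\sqrt H\,[v]$.
\end{lemma}

\begin{proof}
Let $\Lambda=\int_0^H|Q(a(s))v-Q(b(s))v|^2ds$ be the quadratic variation, and let $\theta=(24\sqrt H[v])^{-1}$. Proposition \ref{P:stab} gives
\[
2\theta^2\Lambda\le\frac1H\int_0^H\!\!\int\tfrac12\,\delta_g(a(s),b(s))^2\,\nu(dg)\,ds .
\]
For fixed $s$ and $g$, the variable $\langle a(s),g\rangle$ is a sum of independent r.v.'s with values in $[0,1]$, and its mean is $\langle b(s),g\rangle$. By Lemma \ref{L:sqrt} in the Appendix, $E\exp\{\frac12\delta_g(a(s),b(s))^2\}\le3$. Jensen's inequality for the probability measure $H^{-1}ds\,\nu(dg)$ now yields $Ee^{2\theta^2\Lambda}\le3$. A stochastic exponential has expectation at most $1$, so by the Cauchy--Schwarz inequality
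\[
Ee^{\pm\theta M}\le\big(Ee^{\pm2\theta M-2\theta^2\Lambda}\big)^{1/2}\big(Ee^{2\theta^2\Lambda}\big)^{1/2}\le\sqrt3 .
\]
Hence $Ee^{\theta|M|}\le2\sqrt3<4$, and \eqref{jensen} applies.
\end{proof}

\subsection{Proof of Theorem \ref{T:gen}}

By scaling we may assume $K=1$. Take $H$ from \eqref{H}, with $u=1$ in the bounded case. Then $1\le H\le c\log^3n$ in general, and $1\le H\le c\log n$ in the bounded case. Split the integrals \eqref{YG} at time $H$. In view of \eqref{dY},
\[
\langle v,Y-G\rangle=M+\langle v,R\rangle-\langle v,G'\rangle,
\]
where $R_i=B_i(T_i)-B_i(T_i\wedge H)$ and $G'=\int_H^\infty Q(b(s))^\top dW(s)$.

The $R_i$ are independent, so Lemma \ref{L:rem} gives
\[
E\exp\Big\{\frac14\sum_i|R_i|\Big\}\le(1+9/n)^n\le e^9 .
\]
By \eqref{jensen}, $\|\langle v,R\rangle\|_\psi\le c\|v\|_\infty$. The vector $G'$ is centered Gaussian with diagonal covariance, and by the It\^o isometry and Lemma \ref{L:rem}
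\[
E(G_i')^2=\int_H^\infty b_i(s)\,ds=ER_i^2\le32\,(Ee^{|R_i|/4}-1)\le c/n .
\]
Thus $\langle v,G'\rangle$ is centered normal with variance at most $c\|v\|_\infty^2$, and its norm is also at most $c\|v\|_\infty$. Together with Lemmas \ref{L:M} and \ref{L:transfer} this gives
\[
\|\langle v,\widetilde X-N\rangle\|_\psi\le48\sqrt H\,[v]+c\|v\|_\infty\le c\sqrt H\,[v].
\]
The vector $\widetilde X$ does not depend on $v$, so the theorem is proved. \qed

\subsection{Proof of Theorem \ref{T:GN}}

Let $\sigma_i^2=EX_i^2$. Since $\sigma_i^3\le E|X_i|^3$, condition \eqref{sakh} implies $\lambda_n\sigma_i\le1$. Separating the cases $\lambda_n|X_i|\le1$ and $\lambda_n|X_i|>1$, we get
\[
Ee^{\lambda_n|X_i|}\le e+\lambda_n^3E|X_i|^3e^{\lambda_n|X_i|}\le e+\lambda_n^2\sigma_i^2<4 .
\]
By \eqref{jensen}, Theorem \ref{T:gen} applies with $K=2/\lambda_n$. With Proposition \ref{P:hold} it gives $\|S_n(f)\|_\psi\le cL\lambda_n^{-1}\log^2n$ for every $f\in\mathcal H(1/2,L)$. The assertion follows from \eqref{markov}. \qed

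\section{Appendix}

The following consequence of Chernoff's bound was used in Lemma \ref{L:M}.

\begin{lemma}\label{L:sqrt}
Let $S$ be a finite sum of independent r.v.'s with values in $[0,1]$, and let $\mu=ES$. Then $E\exp\{\frac12(\sqrt S-\sqrt\mu)^2\}\le3$.
\end{lemma}

\begin{proof}
We may assume $\mu>0$. Since $e^{\theta x}\le1+x(e^\theta-1)$ for $x\in[0,1]$, we have $Ee^{\theta S}\le\exp\{\mu(e^\theta-1)\}$ for all real $\theta$. Given $y>0$, choose $\theta$ with $e^\theta=y/\sqrt\mu$. From $\theta\ge1-e^{-\theta}$ we obtain
\[
Ee^{\theta(S-y^2)}\le\exp\{\mu(e^\theta-1)-y^2(1-e^{-\theta})\}=\exp\{-(y-\sqrt\mu)^2\}.
\]
This bounds $P(\sqrt S\ge y)$ when $y\ge\sqrt\mu$, and $P(\sqrt S\le y)$ when $y\le\sqrt\mu$. So $Z=|\sqrt S-\sqrt\mu|$ satisfies $P(Z>r)\le2e^{-r^2}$ for $r\ge0$, and
\[
Ee^{Z^2/2}=1+\int_0^\infty re^{r^2/2}P(Z>r)\,dr\le1+2\int_0^\infty re^{-r^2/2}\,dr=3. \qedhere
\]
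\end{proof}

\end{document}
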